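# A Short Proof of Asymptotic Optimality for Quickest Change Detection Across a Sensor Array

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raghavan and Veeravalli studied Bayesian detection of a change that moves along an array of sensors. Their main theorem says that a threshold test on the posterior probability of no change is asymptotically optimal, provided the Kullback-Leibler (K-L) divergence exceeds a level set by the propagation parameters. We give a short, self-contained proof that does not need this condition. It follows a single process, the log-likelihood ratio evaluated at the true change-points, and uses Bayes' rule, Wald's identity and Jensen's inequality. Both the lower and the upper bound on the delay are explicit and non-asymptotic. We also show that the remainder in the delay formula, printed in the original as an additive $o(1)$, must be read as a factor $1+o(1)$.

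## I. Introduction

A contaminant in a pipeline, a crack in a structure or an intrusion in a network reaches different sensors at different times. A monitoring system should raise an alarm soon after the first sensor is affected, and should rarely do so before.

For one stream of observations, this trade-off has a Bayesian formulation due to Shiryaev [2] and a minimax formulation due to Lorden [3]. Raghavan and Veeravalli [1] extended the Bayesian one to $L$ sensors that are reached in order, with geometric delays. Their main result [1, Theorem 3] is the asymptotic optimality of a posterior threshold test $\nu_A$, together with a formula for its delay. In the notation of Section II, it assumes that for each $2\le \ell\le L$ there is a $j\in\{\ell,\dots,L\}$ with

$$
D>\frac{1}{j-\ell+1}\log\frac{\sum_{i=0}^{\ell-1}(1-\rho_{i,i+1})}{1-\rho_{j,j+1}},\qquad \rho_{L,L+1}=0. \tag{1}
$$

Their upper bound expands the posterior recursion into products and determines which product dominates, assuming that certain limits of correlated averages exist. Their lower bound is a separate argument adapted from Tartakovsky and Veeravalli [4].

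General routes to such results are available for dependent observations [4], [5] and for hidden Markov models [6]. They pass through a law of large numbers for likelihood ratios, and then use a rate of convergence or uniform integrability to reach expectations. Other propagation models are treated in [7], [8].

The closest work in method is that of Lo and Bloch [9], on a single change-point with covert sensing. Their converse uses a non-asymptotic information bound that separates the contribution of the prior from that of the observations. Their upper bound keeps one term of the posterior odds and applies an overshoot inequality under a second moment assumption.

***Summary of Main Contributions:*** We prove the theorem of [1] for all $L$ at once, without (1) and with no moment assumption beyond a finite K-L divergence. That (1) is unnecessary was conjectured in [1, Secs. VIII and IX]. Our claim concerns the simplicity of the proof, rather than priority over what the general theories may yield once their hypotheses are verified.

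The individual devices are classical. Combining Jensen's inequality with Wald's identity is Wald's method for bounding sample sizes [10]. Keeping one term of a mixture is used in [4], [9]. Truncating increments comes from the usual proof of the elementary renewal theorem [11]. The simplification lies in applying all three to the likelihood ratio at the *true random vector* of change-points. One instance of Bayes' rule ties this quantity to the false alarm probability of every test and to the stopping time of $\nu_A$. The dynamics of the posterior never have to be analyzed.

***Organization:*** Section II fixes the model and Section III states the results. Section IV contains the proof. Section V discusses the assumptions and the remainder term, and Section VI concludes. The Appendix concerns only the remainder term and is not needed for the main theorem.

## II. Problem Formulation

***Change Process Model:*** Sensor $\ell\in\{1,\dots,L\}$ changes at time $\Gamma_\ell$. With $\Gamma_0=0$, the gaps $\Gamma_\ell-\Gamma_{\ell-1}$ are independent, and

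$$
P(\Gamma_\ell-\Gamma_{\ell-1}=m)=\rho_{\ell-1,\ell}(1-\rho_{\ell-1,\ell})^m,\qquad m\ge0 .
$$

Here $\rho=\rho_{0,1}\in(0,1)$, and the other parameters lie in $(0,1]$. Let $\pi$ be the probability mass function of $\Gamma=(\Gamma_1,\dots,\Gamma_L)$, and let $d=|\log(1-\rho)|$. Then

$$
P(\Gamma_1>k)=e^{-(k+1)d},\quad E[\Gamma_1+1]=\frac1\rho,\quad E[\Gamma_L]<\infty,\quad H\triangleq E[-\log\pi(\Gamma)]<\infty. \tag{2}
$$

The entropy $H$ is finite because $-\log\pi(\Gamma)$ is an affine function of the gaps.

***Observation Model:*** Given $\Gamma$, the observations $Z_{k,\ell}$, $k\ge1$, are independent, with density $f_0$ if $k<\Gamma_\ell$ and $f_1$ otherwise. As in [1], $f_0$ vanishes wherever $f_1$ does. Set

$$
\lambda=\log\frac{f_1}{f_0},\qquad D=\int\lambda f_1,\qquad \mu=LD+d .
$$

We take $D<\infty$, as is implicit in [1]. The two densities then have the same null sets, and $\int|\lambda|f_1<\infty$.

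***Performance Metrics:*** Let $I_k$ denote the observations up to time $k$, with $I_0$ empty, and let $p_k=P(\Gamma_1>k\mid I_k)$. A stopping time $\tau$ has expected detection delay $E_{\sf DD}(\tau)=E[(\tau-\Gamma_1)^+]$ and false alarm probability

$$
P_{\sf FA}(\tau)=P(\tau<\Gamma_1)=\sum_{k\ge0}E\big[p_k\mathbf 1\{\tau=k\}\big]. \tag{3}
$$

The optimal delay at level $\alpha\in(0,1)$ is

$$
E^\star_\alpha=\inf\{E_{\sf DD}(\tau):P_{\sf FA}(\tau)\le\alpha\}.
$$

## III. Main Results on $\nu_A$

The statistic written $\sum_{\ell=2}^{L+1}q_{k,\ell}$ in [1] is by definition $(1-p_k)/(\rho p_k)$. The test proposed there is therefore

$$
\nu_A=\inf\Big\{k\ge0:\log\frac{1-p_k}{\rho p_k}\ge A\Big\}=\inf\{k\ge0:p_k\le e^{-b}\},\qquad b=\log(1+\rho e^A).
$$

***Probability of False Alarm:*** It is immediate from (3) that

$$
P_{\sf FA}(\nu_A)\le e^{-b}. \tag{4}
$$

***Universal Lower Bound on $E_{\sf DD}$:*** Put $K=LD+d/\rho$.

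**Proposition 1.** *Every stopping time $\tau$ satisfies*

$$
|\log P_{\sf FA}(\tau)|\le\mu\,E_{\sf DD}(\tau)+K. \tag{5}
$$

***Upper Bound on $E_{\sf DD}$ of $\nu_A$:*** For $M\ge0$, put $D_M=\int\min(\lambda,M)f_1$. Then $D_M\uparrow D$ as $M\to\infty$, and $D_M\ge0$ for all large $M$. (If $D=0$, then $f_0=f_1$ almost everywhere and $D_M=0$.)

**Proposition 2.** *For every $A$ and every $M\ge0$ with $D_M\ge0$,*

$$
E_{\sf DD}(\nu_A)\le E[\nu_A]\le E[\Gamma_L]+\frac{b+H+LM}{LD_M+d}. \tag{6}
$$

These bounds match to first order, which gives the main result.

**Theorem 1.** *Let $A=\log\frac1{\rho\alpha}$. Then $P_{\sf FA}(\nu_A)\le\alpha$, and $\nu_A$ is asymptotically optimal: $E_{\sf DD}(\nu_A)/E^\star_\alpha\to1$ as $\alpha\to0$. Moreover, $|\log P_{\sf FA}(\nu_A)|\sim|\log\alpha|$ and*

$$
\boxed{\,E_{\sf DD}(\nu_A)=\frac{\log(1/\rho)+|\log P_{\sf FA}(\nu_A)|}{LD+|\log(1-\rho)|}\,\big(1+o(1)\big).} \tag{7}
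$$

The display in [1, Theorem 3] has "$+\,o(1)$" in place of the last factor. The arguments given there concern the ratio $E[\nu_A]/A$ and a lower bound with a factor $1+o(1)$, so (7) is the statement they address. Proposition 3 below shows that the additive reading is false, even under (1).

## IV. Expected Detection Delay

For $g$ in the support of $\pi$, define

$$
C_k(g)=\{(m,\ell):1\le m\le k,\ m\ge g_\ell\},\qquad
S_k(g)=(k+1)d+\sum_{(m,\ell)\in C_k(g)}\lambda(Z_{m,\ell}).
$$

Write $C_k=C_k(\Gamma)$ and $S_k=S_k(\Gamma)$. Thus $C_k$ indexes the post-change observations collected by time $k$. Their number $N_k=|C_k|$ satisfies

$$
L(k-\Gamma_L)^+\le N_k\le L+\sum_{\ell=1}^L(k-\Gamma_\ell)^+\le L+L(k-\Gamma_1)^+. \tag{8}
$$

The process $S_k$ is not observable, but it is linked to $p_k$ in two ways.

**Lemma 1.** *Almost surely, for every $k\ge0$,*

$$
E[e^{-S_k}\mid I_k]=p_k, \tag{9}
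$$

$$
S_k\le-\log p_k-\log\pi(\Gamma). \tag{10}
$$

*Proof.* Given $\Gamma_1>k$, the observations in $I_k$ are independent with density $f_0$. In particular, $p_k>0$ almost surely. The likelihood ratio of the event $\{\Gamma=g\}$ against the event $\{\Gamma_1>k\}$ is $\exp\sum_{C_k(g)}\lambda(Z_{m,\ell})$. The ratio of their prior probabilities is $\pi(g)e^{(k+1)d}$. By Bayes' rule,

$$
P(\Gamma=g\mid I_k)=p_k\,\pi(g)\,e^{S_k(g)}.
$$

Multiplying by $e^{-S_k(g)}$ and summing over $g$ gives (9). Bounding the left side by $1$ and setting $g=\Gamma$ gives (10). ∎

**Lemma 2 (Wald's identity).** *If $\tau$ is a stopping time with $E[\tau]<\infty$, and $\int|h|f_1<\infty$, then*

$$
E\Big[\sum_{(m,\ell)\in C_\tau}h(Z_{m,\ell})\Big]=E[N_\tau]\int hf_1 .
$$

*Proof.* For $m\ge1$, the event $\{(m,\ell)\in C_\tau\}=\{\Gamma_\ell\le m\le\tau\}$ is determined by $(\Gamma,I_{m-1})$. On this event, the conditional density of $Z_{m,\ell}$ given $(\Gamma,I_{m-1})$ is $f_1$. So the pair $(m,\ell)$ contributes $P((m,\ell)\in C_\tau)\int hf_1$, and we sum over pairs. The same computation for $|h|$, with $N_\tau\le L\tau$, justifies exchanging sum and expectation. ∎

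***Proof of Proposition 1:*** We may assume $E_{\sf DD}(\tau)<\infty$. Then $E[\tau+1]\le E_{\sf DD}(\tau)+1/\rho<\infty$. By (3) and (9), $P_{\sf FA}(\tau)=E[e^{-S_\tau}]$. Jensen's inequality and Lemma 2 give

$$
|\log P_{\sf FA}(\tau)|\le E[S_\tau]=d\,E[\tau+1]+D\,E[N_\tau]. \tag{11}
$$

By (8), $E[N_\tau]\le L+L\,E_{\sf DD}(\tau)$, and (5) follows. ∎

***Proof of Proposition 2:*** Fix $n$ and let $\tau=\min(\nu_A,n)$. Let $S^M_k\le S_k$ be obtained from $S_k$ by replacing $\lambda$ with $\min(\lambda,M)$.

If $\tau\ge1$, the test has not stopped at time $\tau-1$, so (10) gives $S^M_{\tau-1}\le b-\log\pi(\Gamma)$. One more step adds at most $d+LM$. Hence

$$
S^M_\tau\le b-\log\pi(\Gamma)+d+LM .
$$

This also holds when $\tau=0$, since $S_0^M=d$. Taking expectations, and using Lemma 2 and (8),

$$
b+H+LM\ \ge\ d\,E[\tau]+D_M\,E[N_\tau]\ \ge\ (LD_M+d)\big(E[\tau]-E[\Gamma_L]\big).
$$

Letting $n\to\infty$ gives (6) by monotone convergence. ∎

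***Proof of Theorem 1:*** Here $b=\log(1+1/\alpha)$, so (4) gives $P_{\sf FA}(\nu_A)\le\alpha$. By Proposition 1, both $\mu E^\star_\alpha+K$ and $|\log P_{\sf FA}(\nu_A)|$ lie in the interval

$$
\big[\,|\log\alpha|,\ \ \mu E_{\sf DD}(\nu_A)+K\,\big]. \tag{12}
$$

By Proposition 2, for each large $M$,

$$
\limsup_{\alpha\to0}\frac{E_{\sf DD}(\nu_A)}{|\log\alpha|}\le\frac1{LD_M+d}.
$$

The right side tends to $1/\mu$ as $M\to\infty$, so the ratio of the endpoints of (12) tends to $1$. Therefore

$$
\mu E_{\sf DD}(\nu_A)\sim\mu E^\star_\alpha\sim|\log P_{\sf FA}(\nu_A)|\sim|\log\alpha| .
$$

Since $\log(1/\rho)$ is a constant, this includes (7). ∎

## V. Discussion

***Role of the Propagation Model:*** The inter-sensor parameters enter (6) only through two constants. The term $E[\Gamma_L]$ accounts for waiting until every sensor has changed. The entropy $H$ accounts for not knowing the change-points. Neither depends on the threshold, which explains why no condition like (1) is needed. Both grow when propagation is slow, in keeping with the late onset of the asymptotic slope in the simulations of [1].

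The Markov property of the change process was never used. The proof applies unchanged to any law of $\Gamma_1\le\dots\le\Gamma_L$ that satisfies (2).

***Size of the Remainder:*** With $A=\log\frac1{\rho\alpha}$, let

$$
r_\alpha=E_{\sf DD}(\nu_A)-\frac{\log(1/\rho)+|\log P_{\sf FA}(\nu_A)|}{\mu}.
$$

Theorem 1 says that $r_\alpha=o(|\log\alpha|)$. A second moment makes $r_\alpha$ bounded, but does not make it vanish.

**Proposition 3.**

*(i) If $\int(\lambda^+)^2f_1<\infty$, then $r_\alpha=O(1)$ and $E_{\sf DD}(\nu_A)=E^\star_\alpha+O(1)$ as $\alpha\to0$.*

*(ii) Let $L=2$, $\rho=1/2$, $\rho_{1,2}=1/10$, $f_0=\mathcal N(0,1)$ and $f_1=\mathcal N(2,1)$. Then (1) holds, and $\liminf_{\alpha\to0}r_\alpha>2$.*

*Proof.* See the Appendix. ∎

## VI. Concluding Remarks

The posterior threshold test is first-order optimal for every finite K-L divergence, as long as the inter-sensor parameters are positive. Both halves of the proof come from computing the mean of the same stopped log-likelihood ratio, truncated in the case of the upper bound. No posterior recursion, law of large numbers, renewal theorem or uniform integrability argument is needed. We have not identified the constant term of the delay, which would require a finer study of the overshoot.

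## Appendix

### A. Proof of Proposition 3(i)

We use Lorden's inequality [12] in the following form. Let $\xi_1,\xi_2,\dots$ be i.i.d. with mean $\mu>0$ and $v=E[(\xi_1^+)^2]<\infty$. For $t\ge0$, the time $T_t=\inf\{n:\xi_1+\dots+\xi_n>t\}$ satisfies $E[T_t]\le t/\mu+v/\mu^2$.

Condition on $\Gamma$ and on the observations up to time $\Gamma_L$. The increments $\xi_n=S_{\Gamma_L+n}-S_{\Gamma_L+n-1}$ are then i.i.d. Their law does not depend on the conditioning, their mean is $\mu$, and $v<\infty$. Take

$$
t=b-\log\pi(\Gamma)+(-S_{\Gamma_L})^+ .
$$

At time $k=\Gamma_L+T_t$ we have $S_k>b-\log\pi(\Gamma)$, so $p_k<e^{-b}$ by (10). Thus $\nu_A\le\Gamma_L+T_t$.

Given $\Gamma$, the post-change factors $e^{-\lambda(Z_{m,\ell})}$ are independent with mean $1$. Hence $E[(-S_{\Gamma_L})^+]\le E[e^{-S_{\Gamma_L}}]\le1$, and

$$
E[\nu_A]\le E[\Gamma_L]+\frac{b+H+1}{\mu}+\frac v{\mu^2}.
$$

Since $b=|\log\alpha|+o(1)$, the interval (12) has bounded length. Both claims follow. ∎

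### B. Proof of Proposition 3(ii)

Here $D=2$, $\mu=4+\log2$ and $K=4+2\log2$. Condition (1) reads $2>\log1.4$, which is true.

Put $T=(\nu_A-\Gamma_1)^+$ and $G=\Gamma_2-\Gamma_1$, so that $E[G]=9$. Since $(\nu_A-\Gamma_2)^+=T-\min(T,G)$, the middle inequality in (8) gives $N_{\nu_A}\le2+2T-\min(T,G)$. Proposition 2 shows that $E[\nu_A]<\infty$, so (11) applies and yields

$$
|\log P_{\sf FA}(\nu_A)|\le\mu E_{\sf DD}(\nu_A)+K-2E[\min(T,G)].
$$

Every $p_k$ is positive almost surely, so $\nu_A\uparrow\infty$ almost surely as $\alpha\downarrow0$. By monotone convergence, $E[\min(T,G)]\to9$. Therefore

$$
\liminf_{\alpha\to0}r_\alpha\ge\frac{18-K-\log2}{\mu}=\frac{14-3\log2}{4+\log2}>2. \qquad ∎
$$
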